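\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QZ}{\mathbb{Q}_{\ell}/\mathbb{Z}_{\ell}}
\newcommand{\cd}{\operatorname{cd}_{\ell}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Frac}{\operatorname{Frac}}

\title{\textbf{Vanishing theorems for the cohomology of higher-dimensional fields via Kummer theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
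\maketitle

{\small
\noindent\textbf{Abstract.} Let $K$ be a finite extension of $k((x_1,\dots,x_n))$, where $k$ is a $p$-adic field or a totally imaginary number field. Izquierdo showed that $H^{n+2}(K,\QZ(r))$ is zero for $r\notin[1,n+1]$, as a case of a general vanishing theorem for function fields over excellent henselian local rings. We give a short proof of the general theorem, under weaker hypotheses, in equal and in mixed characteristic. It uses neither the Bloch--Kato conjecture nor weights. For the fields above it gives the vanishing for every $r\neq n+1$, which is optimal.

\medskip
\noindent\textbf{MSC classes:} 12G05, 12G10, 11R34, 11S25, 13J05, 13J15.

\medskip
\noindent\textbf{Keywords:} Galois cohomology, Kummer theory, Laurent series fields, henselian local rings, Weierstrass division.
\par}

\section{Introduction}

Fix a prime number $\ell$. For a field $K$ of characteristic different from $\ell$ and an integer $r$, let $\QZ(r)$ be the group $\QZ$ with the Galois action given by the $r$-th power of the cyclotomic character. When $K$ has finite cohomological dimension, one would like to know for which $r$ the cohomology of this module vanishes in the top degree.

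For the function field of a curve over a $p$-adic field, Jannsen \cite{jannsen} showed that $H^3(K,\QZ(r))$ is zero unless $r=2$. He also treated curves over number fields. Varieties of higher dimension were then considered by Kahn \cite{kahn}, by Saito and Sato \cite{saitosato} and by Pirutka \cite{pirutka}.

Izquierdo \cite{izq} extended the question to Laurent series fields in several variables. His main theorem \cite[Theorem 3.1]{izq} starts from a normal excellent henselian local ring $R$ of dimension $M$, whose residue field $k$ is perfect of $\ell$-cohomological dimension $d$. It concerns the function field $K$ of a regular proper $R$-scheme with generic fiber of dimension $N$, and it asserts that $H^{d+M+N}(K,\QZ(r))=0$ under the following hypothesis: over every finite extension of $k$, the functor $H^d$ kills $\QZ(r-M-N)$, as well as the same twist of certain tensor powers of the torsion of semi-abelian varieties.

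The proof in \cite{izq} relies on a limit form of the Bloch--Kato conjecture and on a d\'evissage through the Picard group of the special fiber. It also uses the value of the cohomological dimension of $K$, which in this generality is due to Gabber. The arithmetic applications further require resolution of singularities, the Weil conjectures, $1$-motives, the Hodge--Tate decomposition and a local-global principle of Jannsen. For a finite extension of $k((x_1,\dots,x_n))$, with $k$ a $p$-adic field or a totally imaginary number field, the outcome is that $H^{n+2}(K,\QZ(r))=0$ for $r\notin[1,n+1]$. When $n=2$, a separate argument gives all $r\neq3$.

In this article we prove these results by an induction on the dimension which needs none of these tools. The hypotheses on semi-abelian varieties and on regular models turn out to be unnecessary.

\subsection*{Organization of the article and main results}

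In section \ref{sec2} we introduce a property $V(d,r)$ of a field: the cohomology of $\QZ(r)$ vanishes in degrees $\geq d$ over all finite extensions. We show that if $F$ has $V(d,r)$, then $F(t)$ has $V(d+1,r+1)$. The reason is that, by Kummer theory, the first cohomology group of a field is its multiplicative group tensored with $\QZ$, and that the multiplicative group, like any discrete module, is a quotient of a permutation module.

Section \ref{sec3} deals with Laurent series fields. Weierstrass division and Hensel's lemma show that each cohomology class over a finite extension of $k((x_1,\dots,x_n))$ is defined over a subfield of transcendence degree one over a Laurent series field in $n-1$ variables. Section \ref{sec2} then applies, and this already settles the case of Laurent series fields (theorems \ref{laurent} and \ref{arith}).

In section \ref{sec4} we extend the argument to excellent henselian local rings, with the help of three results of commutative algebra that are recalled there. We obtain:

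\begin{thmx}\label{A}
Let $R$ be an excellent henselian local domain of dimension $M$. Assume that its residue field $k$ has characteristic different from $\ell$, and that $k$ is perfect if $R$ has mixed characteristic. Let $K$ be an extension of $\Frac R$ of finite transcendence degree $N$. Let $d\geq0$ and $r$ be integers such that:
\begin{itemize}
\item[(H1)] $\cd k\leq d$;
\item[(H2)] $H^d(k',\QZ(r-M-N))=0$ for every finite extension $k'$ of $k$.
\end{itemize}
Then $H^{d+M+N}(K,\QZ(r))=0$.
\end{thmx}

Our (H2) is the case $j=0$ of each of the hypotheses (H2) and (H2') of \cite[Theorem 3.1]{izq}. Hence theorem \ref{A} contains that theorem. Taking $M=2$ and $N=0$, it also contains \cite[Theorem 4.1]{izq}. For arithmetic residue fields it gives:

\begin{thmx}\label{B}
Let $R$, $k$, $K$, $M$ and $N$ be as in theorem \ref{A}.
\begin{itemize}
\item[(i)] If $k$ is finite, then $H^{M+N+1}(K,\QZ(r))=0$ for all $r\neq M+N$.
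\item[(ii)] If $k$ is a $p$-adic field, or a number field which is totally imaginary when $\ell=2$, then $H^{M+N+2}(K,\QZ(r))=0$ for all $r\neq M+N+1$.
\end{itemize}
\end{thmx}

This contains Theorems 3.9, 3.14, 3.17 and 4.8 of \cite{izq}. The Brauer--Hasse--Noether sequences of \cite{izq}, which describe the one remaining twist in dimension two, are not discussed here.

Several of the ideas come from earlier work. Lemma \ref{formal}(iii) extends a lemma of Tate \cite{tate} on $\Z_\ell$-extensions. Applying Tate's lemma to a cohomology group generated by symbols is the idea behind Kahn's vanishing theorem over finite fields \cite{kahn}, and the study of the top cohomology of a function field by fibering in curves goes back to Bloch \cite[Lecture 5]{bloch}. Section \ref{sec2} rearranges these arguments so that symbols no longer appear. Making one variable algebraic by Weierstrass preparation is the method used by Artin \cite[Expos\'e XIX]{sga4} and by Gabber and Orgogozo \cite{go} to bound cohomological dimensions. The reductions of section \ref{sec4} follow Gabber, see \cite{go} and \cite[Expos\'es IV and V]{ilo}. As we only have to algebraize a single polynomial, Hensel's lemma replaces the theorems of Elkik and of Fujiwara--Gabber used there. The point of the present article is that $V(d,r)$ can be carried through such an induction.

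\subsection*{Some general notations}

\begin{itemize}
\item All fields have characteristic different from $\ell$. A separable closure of $F$ is denoted by $F^s$, and $\cd$ is the $\ell$-cohomological dimension.
\item The field $k((x_1,\dots,x_n))$ is the fraction field of $k[[x_1,\dots,x_n]]$.
\item We use freely the basic facts on the cohomology of profinite groups in \cite[Chapter I]{serre}.
\end{itemize}

\section{Going up by one dimension}\label{sec2}

\subsection{A twisted cohomological dimension}

Let $G$ be a profinite group equipped with a continuous character $\chi:G\to\Z_\ell^\times$. We write $\QZ(r)$ for $\QZ$ with the action of $\chi^r$, and $\Z/\ell^s(r)$ for its $\ell^s$-torsion. For Galois groups, $\chi$ is always the cyclotomic character.

\begin{definition}
Let $d\geq0$ and $r$ be integers. The group $G$ has property $V(d,r)$ if
$$H^q(U,\QZ(r))=0$$
for every open subgroup $U$ of $G$ and every $q\geq d$. A field has $V(d,r)$ if its absolute Galois group does.
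\end{definition}

\begin{lemma}\label{formal}
Assume that $G$ has $V(d,r)$. Then:
\begin{itemize}
\item[(i)] every closed subgroup of $G$ has $V(d,r)$;
\item[(ii)] $\cd G\leq d$;
\item[(iii)] $H^d(G,X\otimes\QZ(r))=0$ for every discrete $G$-module $X$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The cohomology of a closed subgroup is the direct limit of the cohomology of the open subgroups containing it.

(ii) An $\ell$-Sylow subgroup $S$ of $G$ acts trivially on $\Z/\ell(r)$. Hence there is an exact sequence
$$H^d(S,\QZ(r))\to H^{d+1}(S,\Z/\ell)\to H^{d+1}(S,\QZ(r)).$$
By (i), its middle term vanishes. Since $S$ is a pro-$\ell$-group, we get $\cd G=\cd S\leq d$.

(iii) Each $x\in X$ has an open stabilizer $U_x$, and $X$ is a quotient of $\bigoplus_{x\in X}\Z[G/U_x]$. Tensor this surjection with $\QZ(r)$. By (ii), the functor $H^d(G,-)$ is right exact on $\ell$-primary torsion modules. Shapiro's lemma therefore gives a surjection
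$$0=\bigoplus_{x\in X}H^d(U_x,\QZ(r))\twoheadrightarrow H^d(G,X\otimes\QZ(r)),$$
as required.
\end{proof}

Purely inseparable extensions do not change the absolute Galois group. So, by (i), property $V(d,r)$ passes from a field to all its algebraic extensions.

\subsection{A consequence of Kummer theory}

\begin{proposition}\label{step}
Let $\tilde K/K$ be a Galois extension with group $G$. Assume that $\tilde K$ contains $\mu_{\ell^\infty}$ and that $\cd\tilde K\leq1$. If $G$ has $V(d,r)$, then $K$ has $V(d+1,r+1)$.
\end{proposition}

\begin{proof}
For a finite separable extension $K'$ of $K$, the extension $\tilde KK'/K'$ satisfies the same assumptions, since its group is open in $G$. So it is enough to show that $H^q(K,\QZ(r+1))=0$ for $q\geq d+1$. In the Hochschild--Serre spectral sequence
$$E_2^{a,b}=H^a\bigl(G,H^b(\tilde K,\QZ(r+1))\bigr)\Rightarrow H^{a+b}(K,\QZ(r+1)),$$
the terms with $b>1$ vanish by assumption, and those with $a>d$ vanish by lemma \ref{formal}(ii). In total degree $\geq d+1$, only $E_2^{d,1}$ is left. Since $\mu_{\ell^\infty}\subset\tilde K$, Kummer theory gives isomorphisms of $G$-modules
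$$H^1(\tilde K,\QZ(r+1))\cong H^1(\tilde K,\QZ(1))(r)\cong\tilde K^\times\otimes\QZ(r).$$
Thus $E_2^{d,1}=0$ by lemma \ref{formal}(iii), applied to $X=\tilde K^\times$.
\end{proof}

\begin{corollary}\label{up}
Let $F$ be a field with property $V(d,r)$.
\begin{itemize}
\item[(i)] Every extension of $F$ of transcendence degree $N$ has $V(d+N,r+N)$.
\item[(ii)] If $F$ is perfect, every complete discretely valued field with residue field $F$ has $V(d+1,r+1)$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), it suffices to treat $K=F(t)$, and we take $\tilde K=F^s(t)$. For (ii), we take for $\tilde K$ the maximal unramified extension. In both cases $G=\Gal(F^s/F)$, and $\cd\tilde K\leq1$ by the theorems of Tsen and Lang \cite[II.3.3]{serre}. Proposition \ref{step} applies.
\end{proof}

\section{Vanishing theorems for Laurent series fields}\label{sec3}

\subsection{An arbitrary base field}

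\begin{theorem}\label{laurent}
If a field $k$ has $V(d,r)$, then $k((x_1,\dots,x_n))$ has $V(d+n,r+n)$.
\end{theorem}

The first step is to make one variable algebraic. We need three classical facts, for which see \cite[VII, \S3, nos.~7 and 8]{bourbaki} and \cite[Theorem 7.3]{eisenbud}.
\begin{itemize}
\item[(a)] If $f$ is a nonzero power series in $x_1,\dots,x_n$ over a field, then $f(x_n^{e_1},\dots,x_n^{e_{n-1}},x_n)\neq0$ for suitable positive integers $e_i$.
\item[(b)] (Weierstrass division.) If $A'$ is a complete noetherian local ring and $\delta\in A'[[x]]$ is nonzero modulo the maximal ideal of $A'$, then $A'[[x]]=A'[x]+\delta A'[[x]]$.
\item[(c)] (Hensel's lemma.) Let $B$ be a ring which is complete with respect to an ideal $I$. If $Q\in B[T]$ and $\theta\in B$ satisfy $Q(\theta)\in Q'(\theta)^2I$, then $Q$ has a root in $\theta+I$.
\end{itemize}

In the next lemma, the case of a valuation ring is only needed in section \ref{sec4}.

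\begin{lemma}\label{algebraize}
Let $\Lambda$ be a field or a complete discrete valuation ring, and let $A=\Lambda[[x_1,\dots,x_n]]$ with $n\geq1$. Let $P\in A[T]$ be a monic polynomial whose discriminant $\Delta$ is nonzero modulo the maximal ideal of $\Lambda$, and let $\theta$ be a root of $P$ in an extension of $\Frac A$. Then there are new variables $z_i=x_i-x_n^{e_i}$ $(1\leq i<n,\ e_i\geq1)$ and an element $\theta'$, integral over $\Lambda[[z_1,\dots,z_{n-1}]][x_n]$, such that $A[\theta]=A[\theta']$.
\end{lemma}

\begin{proof}
Choose the $e_i$ by applying (a) to the reduction of $\Delta$, and set $A'=\Lambda[[z_1,\dots,z_{n-1}]]$. Then $A=A'[[x_n]]$, and $\delta=x_n\Delta^2$ is nonzero modulo the maximal ideal of $A'$. By (b), there is a monic polynomial $Q\in A'[x_n][T]$ with $Q\equiv P \pmod\delta$.

Let $\mathfrak m$ be the maximal ideal of $A$. The ring $B=A[\theta]$ is finite over $A$, hence complete with respect to $\mathfrak mB$. As $\Delta$ lies in the ideal $(P,P')$ of $A[T]$, it is a multiple of $P'(\theta)$ in $B$. So $\delta\in P'(\theta)^2\mathfrak mB$, and therefore
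$$Q(\theta)\in P'(\theta)^2\,\mathfrak mB,\qquad Q'(\theta)\in P'(\theta)(1+\mathfrak mB).$$
The elements of $1+\mathfrak mB$ are units, so (c) provides a root $\theta'\in\theta+\mathfrak mB$ of $Q$. Then $B=A[\theta']+\mathfrak mB$, and $B=A[\theta']$ by Nakayama's lemma.
\end{proof}

The second step is to descend cohomology classes. Say that $\alpha\in H^q(K,\QZ(r))$ \emph{comes from} a finite Galois extension $L/K$ if it lies in the image of $H^q(\Gal(L/K),\Z/\ell^s(r))$ for some $s$ such that $\mu_{\ell^s}\subset L$. Every class comes from some $L$, and then also from every larger finite Galois extension.

\begin{lemma}\label{descend}
Let $\alpha\in H^q(K,\QZ(r))$ come from $L/K$. Let $E_0$ be a subfield of $K$ which has $V(d,r)$ for some $d\leq q$. If $L$ is generated over $K$ by elements algebraic over $E_0$, then $\alpha=0$.
\end{lemma}

\begin{proof}
Let $G=\Gal(L/K)$ and let $E$ be the algebraic closure of $E_0$ in $L$. The field $E$ is stable under $G$ and contains all the roots of unity in $L$. Since $L=KE$, the action of $G$ on $E$ is faithful, so $E/E^G$ is Galois with group $G$. Hence the projection $\Gal(K^s/K)\to G$ factors through the absolute Galois group of $E^G$, and $\alpha$ is the restriction of a class in $H^q(E^G,\QZ(r))$. This group is zero because $E^G$ is algebraic over $E_0$.
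\end{proof}

\begin{proof}[Proof of theorem \ref{laurent}]
We use induction on $n$, the case $n=0$ being the hypothesis. Let $n\geq1$, let $K$ be a finite separable extension of $k((x_1,\dots,x_n))$, and let $\alpha\in H^q(K,\QZ(r+n))$ with $q\geq d+n$. Choose $L/K$ from which $\alpha$ comes.

The field $L$ is finite and separable over $k((x_1,\dots,x_n))$. It is thus generated over that field by a root of a monic polynomial with coefficients in $k[[x_1,\dots,x_n]]$ and nonzero discriminant. By lemma \ref{algebraize}, it is also generated by an element algebraic over
$$E_0=k((z_1,\dots,z_{n-1}))(x_n)\subset K.$$
By the induction hypothesis and corollary \ref{up}(i), the field $E_0$ has $V(d+n,r+n)$. Lemma \ref{descend} gives $\alpha=0$.
\end{proof}

\subsection{Applications}

The hypothesis on the base field can itself be checked with proposition \ref{step}.

\begin{lemma}\label{base}~
\begin{itemize}
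\item[(i)] A finite field has $V(1,r)$ for all $r\neq0$.
\item[(ii)] Let $k$ be a $p$-adic field, or a number field which is totally imaginary when $\ell=2$. Then $k$ has $V(2,r)$ for all $r\neq1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) More generally, let $G$ be $\hat\Z$ or $\Z_\ell$, with a character $\chi$ of infinite order. Then $\cd G=1$. If $U$ is an open subgroup with topological generator $\gamma$, then $H^1(U,\QZ(r))$ is the cokernel of multiplication by $\chi(\gamma)^r-1$ on $\QZ$. For $r\neq0$ this $\ell$-adic integer is nonzero, so the cokernel is trivial. Hence $G$ has $V(1,r)$.

(ii) We use two standard consequences of class field theory, see \cite[II.3.3, II.4.3, II.4.4]{serre} and \cite[(7.1.8)]{nsw}. First, $\cd k\leq2$. Second, an algebraic extension of $k$ has $\cd\leq1$ if its degree (in the $p$-adic case), or each of its non-archimedean local degrees (in the number field case), is divisible by $\ell^\infty$.

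Let $k'$ be a finite extension of $k$, and set $k''=k'(\mu_{2\ell})$ and $\tilde k=k'(\mu_{\ell^\infty})$. The group $\Gal(\tilde k/k'')$ embeds in $1+2\ell\Z_\ell\cong\Z_\ell$. Since a non-archimedean local field contains only finitely many roots of unity, this group is isomorphic to $\Z_\ell$ and $\tilde k$ satisfies the condition on degrees above. By the proof of (i) and proposition \ref{step}, the field $k''$ has $V(2,r)$ for $r\neq1$.

By restriction and corestriction, $H^2(k',\QZ(r))$ is then killed by $[k'':k']$. It is also divisible, since $\cd k'\leq2$. So it is zero, as are the groups of higher degree.
\end{proof}

\begin{theorem}\label{arith}
Let $K$ be a finite extension of $k((x_1,\dots,x_n))$.
\begin{itemize}
\item[(i)] If $k$ is finite, then $H^{n+1}(K,\QZ(r))=0$ for all $r\neq n$.
\item[(ii)] If $k$ is as in lemma \ref{base}(ii), then $H^{n+2}(K,\QZ(r))=0$ for all $r\neq n+1$.
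\end{itemize}
\end{theorem}

\begin{proof}
Apply theorem \ref{laurent} to the fields of lemma \ref{base}.
\end{proof}

\begin{remark}
The excluded twist is a true exception. Let $d=1$ in case (i) and $d=2$ in case (ii), and pick a nonzero class $\beta\in H^d(k,\QZ(d-1))$. Its cup product with the Kummer classes of $x_1,\dots,x_n$ is a nonzero element of $H^{d+n}(k((x_1,\dots,x_n)),\QZ(d+n-1))$, because its iterated residue is $\pm\beta$. By lemma \ref{formal}(ii), this field has $\cd\leq d+n$, so corestriction from $K$ is surjective in degree $d+n$. Hence $H^{d+n}(K,\QZ(d+n-1))\neq0$.
\end{remark}

\section{Fraction fields of henselian local rings}\label{sec4}

\subsection{An arbitrary residue field}

\begin{theorem}\label{hensel}
Let $R$ be an excellent henselian local domain of dimension $M$ with residue field $k$. If $R$ has mixed characteristic, assume that $k$ is perfect. If $k$ has $V(d,r)$, then $\Frac R$ has $V(d+M,r+M)$.
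\end{theorem}

We use the following three results. The last two are only needed in mixed characteristic. In their statements, $k$ is a perfect field of characteristic $p>0$, $W$ is its ring of Witt vectors and $F=\Frac W$.

\begin{itemize}
\item[(AP)] \emph{Artin--Popescu approximation} \cite[Theorem 1.3]{popescu}. Let $R$ be an excellent henselian local ring with completion $\hat R$. For any finite system of polynomial equations over $R$, the solutions in $R$ are dense among the solutions in $\hat R$.

\item[(E)] \emph{Epp's theorem} \cite{epp,kuhlmann}, see also \cite[Tag 09F9]{stacks}. Let $\mathcal O$ be a discrete valuation ring dominating $W$, with residue field $\kappa$. Assume that $\bigcap_m\kappa^{p^m}$ is algebraic over $k$. Then there is a finite extension $F'/F$ such that a uniformizer of $F'$ is a uniformizer for every extension of the valuation of $\mathcal O$ to a compositum of $\Frac\mathcal O$ and $F'$.

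\item[(CG)] \emph{The Cohen--Gabber theorem} \cite[Th\'eor\`eme 7.1]{go}, in the form of \cite[Theorem 1.1]{ks}. Let $C$ be a complete noetherian local $k$-algebra of dimension $n$, with residue field finite over $k$. Then $C$ has a system of parameters $y_1,\dots,y_n$ such that $\Frac(C/\mathfrak p)$ is finite and separable over $k((y_1,\dots,y_n))$ for every prime $\mathfrak p$ with $\dim C/\mathfrak p=n$.
\end{itemize}

The references state (CG) with a coefficient field of $C$ in place of $k$. This makes no difference, as here the coefficient field is unique and is a finite separable extension of $k$.

In (E), one may replace $F'$ by any finite extension $F''$. Indeed, let $W'\subset W''$ be the valuation rings of these fields, $k'\subset k''$ their residue fields, and $\pi''$ a uniformizer of $W''$. Let $\mathcal O'\supset W'$ be a discrete valuation ring with the same uniformizer as $W'$ and with residue field $\kappa'$. Then $(\mathcal O'\otimes_{W'}W'')/(\pi'')=\kappa'\otimes_{k'}k''$ is a product of fields, since $k'$ is perfect. So $\mathcal O'\otimes_{W'}W''$ is normal and has uniformizer $\pi''$ at each maximal ideal.

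\medskip
We first prove the analogue of theorem \ref{laurent} over $W$. The only new task is to choose coordinates in which the discriminant is not divisible by the uniformizer.

\begin{proposition}\label{mixed}
If the perfect field $k$ of characteristic $p>0$ has $V(d,r)$, then the field $K_n=\Frac W[[x_1,\dots,x_n]]$ has $V(d+n+1,r+n+1)$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being corollary \ref{up}(ii). Let $n\geq1$, let $K$ be a finite extension of $K_n$, and let $\alpha\in H^q(K,\QZ(r+n+1))$ with $q\geq d+n+1$. Choose $L/K$ from which $\alpha$ comes.

Let $B_K\subset B_L$ be the integral closures of $W[[x_1,\dots,x_n]]$ in $K$ and $L$. They are complete normal local domains, finite over $W[[x_1,\dots,x_n]]$. Call a prime of either ring \emph{vertical} if it has height one and contains $p$. The vertical primes are the finitely many primes lying above $pW[[x_1,\dots,x_n]]$.

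\medskip
\emph{Step 1: enlarging $L$.} The residue field $\kappa$ of a vertical prime of $B_L$ is finite over $k((x_1,\dots,x_n))$. Extend the lexicographic valuation of the latter field to $\kappa$. The value group is finitely generated, so the valuation is trivial on the perfect field $\bigcap_m\kappa^{p^m}$. This field therefore embeds in the residue field of the valuation, which is finite over $k$.

Hence (E) applies to the localization of $B_L$ at each vertical prime. Take a finite Galois extension $F'/F$ which works for all of them, with valuation ring $W'$, uniformizer $\pi$ and residue field $k'$. Replace $L$ by $LF'$, which is still Galois over $K$. Now $W'\subset B_L$, and $\pi$ is a uniformizer at every vertical prime of $B_L$.

\medskip
\emph{Step 2: enlarging $K$.} Restriction to an extension of degree prime to $\ell$ is injective on the cohomology of $\ell$-primary torsion modules. So we may replace $K$ by the fixed field of an $\ell$-Sylow subgroup of $\Gal(L/K)$. The class $\alpha$ still comes from $L/K$. The residue degrees of this Galois extension at the vertical primes now divide a power of $\ell$. Since $\ell\neq p$, the residue extensions are separable.

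\medskip
\emph{Step 3: choosing coordinates.} Apply (CG) to $B_K/pB_K$, and lift the parameters to $y_1,\dots,y_n\in B_K$. Then $\pi,y_1,\dots,y_n$ is a system of parameters of $B_L$. So $A=W'[[y_1,\dots,y_n]]$ is a power series subring of $B_L$, over which $B_L$ is finite.

The primes of $B_L$ above $\pi A$ are the vertical ones. They have ramification index $1$ over $\pi A$ by step 1. By (CG) and step 2, their residue fields are separable over $k((y_1,\dots,y_n))$, hence over $\kappa_0=k'((y_1,\dots,y_n))=\Frac(A/\pi A)$. Thus $B_L\otimes_A\kappa_0$ is an \'etale $\kappa_0$-algebra. As $\kappa_0$ is infinite, this algebra is generated by one element. After clearing denominators, we may assume that the generator is the image of some $\theta\in B_L$.

Let $P$ be the characteristic polynomial of $\theta$ in the extension $L/\Frac A$. It lies in $A[T]$ because $A$ is normal. The module $B_L\otimes_AA_{(\pi)}$ is free over the discrete valuation ring $A_{(\pi)}$, so $P$ reduces modulo $\pi$ to the characteristic polynomial of our generator, which is separable. Hence the discriminant of $P$ is nonzero modulo $\pi$. In particular $P$ is separable, and so $L=(\Frac A)(\theta)$.

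\medskip
\emph{Step 4: descent.} By lemma \ref{algebraize}, we have $L=(\Frac A)(\theta')$ with $\theta'$ integral over $W'[[z_1,\dots,z_{n-1}]][y_n]$, where $z_i=y_i-y_n^{e_i}$. Set
$$E_0=\bigl(\Frac W[[z_1,\dots,z_{n-1}]]\bigr)(y_n).$$
Since $W[[y_1,\dots,y_n]]\subset B_K$, this is a subfield of $K$. Since $W'$ is finite over $W$, the field $L$ is generated over $K$ by $W'$ and $\theta'$, and both are algebraic over $E_0$. Finally, $E_0$ has $V(d+n+1,r+n+1)$ by the induction hypothesis and corollary \ref{up}(i). Lemma \ref{descend} gives $\alpha=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{hensel}]
Let $K$ be a finite extension of $\Frac R$, and let $\alpha\in H^q(K,\QZ(r+M))$ with $q\geq d+M$. The integral closure of $R$ in $K$ is finite over $R$. It is again an excellent henselian local domain of dimension $M$, with residue field finite over $k$. So we may assume that $R$ is normal and that $K=\Frac R$.

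By excellence, $\hat R$ is then normal, hence a domain. Let $\hat K$ be its fraction field. By Cohen's structure theorem \cite[\S29]{matsumura}, $\hat R$ is finite over a subring $k[[x_1,\dots,x_M]]$ in equal characteristic, and over a subring $W[[x_1,\dots,x_{M-1}]]$ in mixed characteristic. By theorem \ref{laurent} or proposition \ref{mixed}, the class $\alpha$ vanishes over $\hat K$.

The field $\hat K$ is the filtered union of the rings $D[1/h]\otimes_RK$, where $D$ is a finitely generated $R$-subalgebra of $\hat R$ and $h\in D$ is nonzero. \'Etale cohomology commutes with filtered direct limits of rings, so $\alpha$ vanishes over one of them. By (AP), the inclusion $D\subset\hat R$ can be approximated by $R$-algebra homomorphisms $u:D\to R$. For a close enough approximation, $u(h)\neq0$. Then $u$ extends to a $K$-algebra homomorphism $D[1/h]\otimes_RK\to K$, and pulling back along it gives $\alpha=0$.
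\end{proof}

\begin{remark}
A reader who grants the Bloch--Kato conjecture and Gabber's bound $\cd(\Frac R^{sh})\leq M$ for the strict henselization, both used in \cite{izq}, can deduce theorem \ref{hensel} from lemma \ref{formal} alone, in the manner of \cite{kahn}. Reduce as above to $R$ normal and $K=\Frac R$. Then repeat the proof of proposition \ref{step} with $\tilde K=\Frac R^{sh}$, with $E_2^{d,M}$ in place of $E_2^{d,1}$, and with the $M$-th Milnor $K$-group of $\tilde K$ in place of $\tilde K^\times$. The proof given above depends on neither result.
\end{remark}

\subsection{Applications}

\begin{proof}[Proof of theorem \ref{A}]
Hypotheses (H1) and (H2) say that $k$ has $V(d,r-M-N)$. By theorem \ref{hensel}, the field $\Frac R$ has $V(d+M,r-N)$. By corollary \ref{up}(i), the field $K$ has $V(d+M+N,r)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{B}]
By lemmas \ref{base} and \ref{formal}(ii), the hypotheses of theorem \ref{A} hold with $d=1$ in case (i) and with $d=2$ in case (ii).
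\end{proof}

\end{document}
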